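\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Small solitary waves by the method of images]{Small solitary waves for the 1$d$ NLS with an attractive delta potential: stability by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masaki, Murphy, and Segata proved that every small $H^1$ solution of the one-dimensional NLS with an attractive delta potential and a quintic or higher odd power nonlinearity is the sum of a solitary wave and a remainder that scatters in $H^1$. We give a short proof of their theorem, including all of its space-time bounds. A reflection transfers the linear estimates from the free equation, the weighted estimate follows from a Poincar\'e inequality, and the nonlinear terms are bounded at fixed time.
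\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small solutions $u:\R_t\times\R_x\to\C$ of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\begin{cases}
i\partial_t u = Hu+\mu|u|^pu,\\
u(0)=u_0,
\end{cases}
\qquad H=-\tfrac12\partial_x^2+q\delta_0,
\end{equation}
where $\delta_0$ is the Dirac mass at the origin. Throughout, $q<0$, $\mu\in\R\setminus\{0\}$, and $p\geq4$ is an even integer.

The only eigenvalue of $H$ is $-\frac12q^2$, with normalized eigenfunction
\[
\phi_0(x)=|q|^{\frac12}e^{q|x|}.
\]
From it bifurcate solutions $Q[z]\approx z\phi_0$, $E[z]\approx-\frac12q^2$ of
\begin{equation}\label{elliptic}
HQ+\mu|Q|^pQ=EQ,
\end{equation}
indexed by the small complex number $z=\langle\phi_0,Q\rangle$ (see Section~\ref{S:Q}). Each gives a solitary wave $e^{-iEt}Q$. Masaki, Murphy, and Segata \cite{MMS} showed that these waves are the only obstruction to scattering for small data. Our purpose is to give a simpler proof of their result.

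In the statement, $\langle f,g\rangle=\int\bar fg\,dx$, the operator $P_c$ projects onto the continuous spectral subspace of $H$, and $D_1,D_2$ are the derivatives in $\Re z,\Im z$.

\begin{theorem}\label{T}
If $\delta=\|u_0\|_{H^1}$ is small enough, then \eqref{nls} has a unique solution $u\in C(\R;H^1)$, and $u(t)=Q[z(t)]+v(t)$, where $z$ and $v$ have the following properties.
\begin{itemize}
\item At every time,
\begin{equation}\label{orth}
\Im\langle v,D_jQ[z]\rangle=0\qtq{for}j=1,2.
\end{equation}
\item With norms taken over $\R\times\R$,
\begin{equation}\label{bounds}
\|v\|_{L_t^\infty H_x^1\cap L_t^4L_x^\infty}+\|\jx^{-1}v\|_{L_x^\infty L_t^2}+\|\partial_xv\|_{L_x^\infty L_t^2}\lesssim\delta.
\end{equation}
Moreover, exactly one $v_+\in P_cH^1$ satisfies
\[
\lim_{t\to\infty}\|v(t)-e^{-itH}v_+\|_{H^1}=0.
\]
\item We have $\|z\|_{L_t^\infty}\lesssim\delta$, the limit
\[
z_+=\lim_{t\to\infty}z(t)\exp\Bigl\{i\int_0^tE[z(s)]\,ds\Bigr\}
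\]
exists, and $|z_+-z(0)|\lesssim\delta^{p+1}$.
\end{itemize}
\end{theorem}

The statement in \cite{MMS} has the weight $\jx^{-3/2}$ in \eqref{bounds} and the bound $\bigl||z_+|-|z(0)|\bigr|\lesssim\delta^2$. Both follow from the version above.

The scheme behind results of this kind is due to Gustafson, Nakanishi, and Tsai \cite{GNT} in three dimensions. Mizumachi \cite{M} adapted it to regular potentials on the line, using local smoothing in place of the endpoint Strichartz estimate. In \cite{MMS}, the dispersive estimate and the weighted and unweighted smoothing estimates for $H$ are derived from its spectral resolution and resolvent kernel. The derivative of $v$ is controlled by a separate energy estimate, which requires comparing $\sqrt HP_c$ with $\partial_x$, and the nonlinearity is estimated term by term in mixed norms. Cuccagna and Maeda \cite{CM} later found a virial argument, which also covers lower powers (see \cite{CM2} for regular potentials). It yields local decay of $v$ and the limit $z_+$, but not the bounds \eqref{bounds} or scattering.

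We keep the modulation scheme of \cite{GNT}, but replace the linear theory for $H$ by two elementary facts about functions orthogonal to $\phi_0$.
\begin{enumerate}
\item Such a function can be modified on $x<0$ so that its evolution under $H$ agrees on $x>0$ with the \emph{free} evolution of the modified function. If the function is localized, the modified function has \emph{integral zero}. This cancellation removes the low-frequency obstruction for the free equation in one dimension.
\item Such functions obey a Poincar\'e inequality, by which the last norm in \eqref{bounds} controls the weighted one. No weighted resolvent estimate is needed.
\end{enumerate}
The outcome is a single linear estimate at the $H^1$ level, Proposition~\ref{P:linear}. The conservation laws make the decomposition global from the start. Four fixed-time inequalities and one scalar continuity argument then finish the proof, with no energy estimate for $v$. The only results from dispersive theory that we quote are the free $L_t^4L_x^\infty$ Strichartz estimate and the Christ--Kiselev lemma.

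The ingredients have the following origins. The method of images for a Robin boundary condition is classical; see \cite{DG} for an account and \cite{DP} for a nonlinear version. Formulas for $e^{-itH}$ in terms of the free propagator appear in \cite{GS,HMZ,DH}, and the last two papers derive Strichartz estimates from them. The free smoothing estimates, whose short proofs we include, can be found in Kenig, Ponce, and Vega \cite{KPV}. Placing the forcing in the sum of $L_t^1H_x^1$ and a weighted $L_t^2H_x^1$ space, and treating the latter by the Christ--Kiselev lemma, follows Cuccagna \cite{C}. The conservation laws are used as in \cite{CM}, where a Hardy-type inequality plays a role related to (2). Our contribution is the observation that (1) and (2) together supply all of the linear theory that Theorem~\ref{T} requires.

\subsection*{Outline of the paper}
Section~\ref{S:prelim} contains the linear estimate, the solitary waves, and global existence. Section~\ref{S:setup} defines $z$ and $v$ and derives their equations. Theorem~\ref{T} is proved in Section~\ref{S:proof}.

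\section{Preliminaries}\label{S:prelim}

Set $F(u)=\mu|u|^pu$ and $H_0=-\frac12\partial_x^2$. Implicit constants may depend on $p,q,\mu$, but never on $\delta$ or on a time interval. The bracket $\langle\cdot,\cdot\rangle$ also denotes the pairing of $H^{-1}$ with $H^1$. With $\jx=(1+x^2)^{1/2}$, we put
\[
\|f\|_{H^{1,k}}=\|\jx^kf\|_{H^1}\sim\|\jx^kf\|_{L^2}+\|\jx^kf'\|_{L^2}.
\]
Since $H^1(\R)\subset L^\infty$ is an algebra,
\begin{equation}\label{algebra}
\|fg\|_{H^{1,k+m}}\lesssim\|f\|_{H^{1,k}}\|g\|_{H^{1,m}}\qtq{for}k,m\in\R.
\end{equation}

\subsection{Linear theory}
We recall the description of $H$ from \cite[Chapter~I.3]{AGH}. It is the self-adjoint operator with quadratic form $\langle f,Hf\rangle=\frac12\|f'\|_{L^2}^2+q|f(0)|^2$ on $H^1$. It acts as $-\frac12\partial_x^2$ away from the origin, on the domain
\[
D(H)=\{f\in H^1(\R)\cap H^2(\R\setminus\{0\}):f'(0+)-f'(0-)=2qf(0)\},
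\]
and $P_cf=f-\langle\phi_0,f\rangle\phi_0$. In particular, $P_c$ is bounded on each $H^{1,k}$. The inequality $|f(0)|^2\leq\|f\|_{L^2}\|f'\|_{L^2}$ gives
\begin{equation}\label{form}
\langle f,Hf\rangle+2q^2\|f\|_{L^2}^2\sim\|f\|_{H^1}^2.
\end{equation}
Hence $H$ maps $H^1$ to $H^{-1}$, and $e^{-itH}$ is a strongly continuous, uniformly bounded group on $H^1$.

For $f\in P_cL^2$, let $f^\sharp(x)=f(x)+f(-x)$ and define
\[
Jf(x)=\begin{cases}f(x),&x>0,\\ f(x)+qg(x),&x<0,\end{cases}
\qtq{where}g(x)=\int_0^\infty e^{qy}f^\sharp(x-y)\,dy.
\]

\begin{lemma}[Method of images]\label{L:J}
The operator $J$ has the following properties.
\begin{itemize}
\item[(i)] It is bounded from $P_cL^2$ to $L^2$, and from $P_cH^{1,k}$ to $H^{1,k}$ for $k\geq0$.
\item[(ii)] $\int_\R Jf\,dx=0$ for $f\in P_cH^{1,2}$.
\item[(iii)] $Je^{-itH}f=e^{-itH_0}Jf$ for $f\in P_cL^2$.
\end{itemize}
\end{lemma}

\begin{proof}
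Writing $g(x)=\int_{-\infty}^xe^{q(x-y)}f^\sharp(y)\,dy$, we see that
\begin{equation}\label{g}
g'=qg+f^\sharp\qtq{and}g(0)=\int_\R e^{q|y|}f(y)\,dy=0.
\end{equation}
The map $f^\sharp\mapsto g$ acts on functions on $(-\infty,0)$ and commutes with differentiation there. It is bounded on $\jx^{-k}L^2(-\infty,0)$ by Minkowski's inequality, because $\jx\leq\langle x-y\rangle$ for $x<0<y$. As $g(0)=0$, no jump is created at the origin, and (i) follows. Integrating the differential equation in \eqref{g} over $(-\infty,0)$ gives $0=q\int_{-\infty}^0g+\int_\R f$, which is (ii).

By density, it suffices to prove (iii) for $f\in D(H)\cap P_cL^2$. By \eqref{g} we have $g'(0)=2f(0)$, so the jump of $(Jf)'$ at the origin is
\[
2qf(0)-qg'(0)=0.
\]
Thus $Jf\in H^2(\R)$, and differentiating on each half-line gives $H_0Jf=JHf$. Applying this to $e^{-itH}f$, we find that $Je^{-itH}f$ is the $H^2$ solution of the free equation with data $Jf$.
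\end{proof}

\subsection{Local smoothing and Strichartz estimates}
We quote two standard results. The first is the Strichartz estimate \cite[Theorem~2.3]{Tao}
\begin{equation}\label{str}
\|e^{-itH_0}f\|_{L_t^4L_x^\infty}\lesssim\|f\|_{L^2}.
\end{equation}
The second is the Christ--Kiselev lemma \cite{CK}, in the form of \cite[Lemma~2.4]{Tao}. Let $K(t,s)$ be a continuous family of bounded operators between Banach spaces $Y$ and $Z$. If $G\mapsto\int_0^TK(t,s)G(s)\,ds$ maps $L^2([0,T];Y)$ to $L^4([0,T];Z)$ with norm $A$, then $G\mapsto\int_0^tK(t,s)G(s)\,ds$ does so with norm at most $CA$, where $C$ is an absolute constant.

Fix $0<T<\infty$. On $[0,T]\times\R$ we use the norms
\begin{align*}
\|w\|_S&=\|w\|_{L_t^\infty H_x^1\cap L_t^4L_x^\infty}+\|\partial_xw\|_{L_x^\infty L_t^2},\\
\|w\|_X&=\|w\|_S+\|\jx^{-1}w\|_{L_x^\infty L_t^2}.
\end{align*}

\begin{proposition}\label{P:linear}
The function
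\[
w(t)=e^{-itH}P_cf-i\int_0^te^{-i(t-s)H}P_c[G_1(s)+G_2(s)]\,ds
\]
satisfies
\begin{equation}\label{linear}
\|w\|_X\lesssim\|f\|_{H^1}+\|G_1\|_{L_t^1H_x^1}+\|G_2\|_{L_t^2H_x^{1,2}}.
\end{equation}
\end{proposition}

We deduce this from its counterpart for the free equation.

\begin{lemma}\label{L:free}
Suppose that $\int_\R G_2(t,x)\,dx=0$ for almost every $t$, and let
\[
w(t)=e^{-itH_0}f-i\int_0^te^{-i(t-s)H_0}[G_1(s)+G_2(s)]\,ds.
\]
Then $\|w\|_S\lesssim\|f\|_{H^1}+\|G_1\|_{L_t^1H_x^1}+\|G_2\|_{L_t^2H_x^{1,2}}$.
\end{lemma}

\begin{proof}
Substituting $\tau=\xi^2/2$ on each of the half-lines $\pm\xi>0$ and using Plancherel's theorem in $t$, we get
\[
\Bigl\|\int_\R\xi e^{ix\xi-it\xi^2/2}\hat f(\xi)\,d\xi\Bigr\|_{L_t^2}^2\lesssim\int_\R|\xi||\hat f(\xi)|^2\,d\xi
\]
uniformly in $x$. Together with \eqref{str}, this gives $\|e^{-itH_0}f\|_S\lesssim\|f\|_{H^1}$. Minkowski's inequality then handles $G_1$.

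We may therefore take $f=0$ and $G_1=0$. Extend $G=G_2$ by zero to $t>T$, so that $w(t)$ is defined and bounded in $H^1$ for $t\geq0$. Write $\tilde G(\lambda)=\int_0^\infty e^{i\lambda t}G(t)\,dt$, and define $\tilde w$ in the same way. Plancherel's theorem for functions with values in the Hilbert space $H^{1,2}$ gives
\begin{equation}\label{planch}
\int_\R\|\tilde G(\tau+i\eps)\|_{H^{1,2}}^2\,d\tau\lesssim\|G\|_{L_t^2H_x^{1,2}}^2\qtq{for all}\eps\geq0.
\end{equation}

For $\Im\lambda>0$ we have $\tilde w(\lambda)=-(H_0-\lambda)^{-1}\tilde G(\lambda)$. The operator $(H_0-\lambda)^{-1}$ is convolution with $\frac i\omega e^{i\omega|x|}$, where $\omega^2=2\lambda$ and $\Im\omega>0$. The derivative of this kernel has modulus at most one, so
\[
|\partial_x\tilde w(\lambda,x)|\leq\|\tilde G(\lambda)\|_{L^1}\lesssim\|\tilde G(\lambda)\|_{H^{1,2}}.
\]
By \eqref{planch} and Plancherel's theorem, $\|e^{-\eps t}\partial_xw\|_{L_x^\infty L_t^2}\lesssim\|G\|_{L_t^2H_x^{1,2}}$ for $\eps>0$. Letting $\eps\to0$ gives the bound on $\partial_xw$.

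The other two norms use the cancellation. If $h\in H^{1,2}$ has integral zero, then
\[
|\hat h(\xi)|\lesssim\min\bigl\{|\xi|\|xh\|_{L^1},\,|\xi|^{-1}\|h'\|_{L^1}\bigr\},\qtq{so}\langle\xi\rangle^2|\hat h(\xi)|^2\lesssim|\xi|\|h\|_{H^{1,2}}^2.
\]
The Fourier transform of $\int_0^Te^{isH_0}G(s)\,ds$ at the point $\xi$ equals $\hat h(\xi)$ with $h=\tilde G(\xi^2/2)$. By \eqref{planch}, therefore,
\begin{equation}\label{dual}
\Bigl\|\int_0^Te^{isH_0}G(s)\,ds\Bigr\|_{H^1}^2\lesssim\int_\R\|\tilde G(\xi^2/2)\|_{H^{1,2}}^2|\xi|\,d\xi\lesssim\|G\|_{L_t^2H_x^{1,2}}^2.
\end{equation}
Applied to $\mathbf 1_{[0,t]}G$, this bounds $\|w(t)\|_{H^1}$. Finally, \eqref{str} and \eqref{dual} bound $\int_0^Te^{-i(t-s)H_0}G(s)\,ds$ in $L_t^4L_x^\infty$. The Christ--Kiselev lemma, with $Y=\{h\in H^{1,2}:\int h=0\}$ and $Z=L^\infty$, gives the same bound for $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:linear}]
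By Lemma~\ref{L:J}, we may apply Lemma~\ref{L:free} to $Jw$, with data $JP_cf$ and forcing terms $JP_cG_1$ and $JP_cG_2$. As $Jw=w$ for $x>0$, this bounds the $S$-norm of $w$ over $x>0$. The reflection $x\mapsto-x$ commutes with $H$ and $P_c$, so the same bound holds over $x<0$. Thus $\|w\|_S$ is controlled by the right-hand side of \eqref{linear}.

For the weighted norm, the orthogonality of $w(t)$ to $\phi_0$ gives
\[
w(t,x)\int_\R\phi_0(y)\,dy=\int_\R\phi_0(y)\int_y^x\partial_xw(t,x')\,dx'\,dy.
\]
Taking $L_t^2$ norms, we obtain the Poincar\'e inequality
\[
\|w(\cdot,x)\|_{L_t^2}\lesssim\|\partial_xw\|_{L_x^\infty L_t^2}\int_\R\phi_0(y)|x-y|\,dy\lesssim\jx\|w\|_S.\qedhere
\]
\end{proof}

\subsection{Existence of small solitary waves}\label{S:Q}
Explicit solutions of \eqref{elliptic} are known for both signs of $\mu$ \cite{FOO,KO,MMS}. We write them in a form from which the dependence on $z$ can be read off.

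\begin{proposition}\label{P:Q}
On a disc about $0\in\C=\R^2$ there are smooth maps $z\mapsto Q[z]\in H^{1,4}$ and $z\mapsto E[z]\in\R$ that solve \eqref{elliptic} and satisfy
\[
\langle\phi_0,Q[z]\rangle=z,\qquad\|Q[z]-z\phi_0\|_{H^{1,4}}\lesssim|z|^{p+1},\qquad|E[z]+\tfrac12q^2|\lesssim|z|^p.
\]
Moreover, $Q[e^{i\theta}z]=e^{i\theta}Q[z]$, $Q[\bar z]=\overline{Q[z]}$, and $E[z]$ depends only on $|z|$.
\end{proposition}

\begin{proof}
For small real $\rho$ and $\kappa$ near $|q|$, set
\[
\psi(x)=e^{-\kappa|x|}(1-\sigma(x))^{-\frac2p},\qquad\sigma(x)=\frac{\mu\rho}{(p+2)\kappa^2}e^{-p\kappa|x|}.
\]
For $x>0$, differentiation gives
\[
\psi'=-\kappa\frac{1+\sigma}{1-\sigma}\psi,\qquad\psi''=\kappa^2\Bigl[1+\frac{2(p+2)\sigma}{(1-\sigma)^2}\Bigr]\psi=\kappa^2\psi+2\mu\rho\psi^{p+1}.
\]
Thus the even function $\psi$ lies in $D(H)$ exactly when $\kappa\frac{1+\sigma(0)}{1-\sigma(0)}=|q|$. By the implicit function theorem, this determines a smooth function $\kappa(\rho)$ with $\kappa(0)=|q|$. Call the resulting profile $\psi_\rho$. All its derivatives in $\rho$ and $|x|$ decay exponentially, uniformly for small $\rho$, so $\rho\mapsto\psi_\rho\in H^{1,4}$ is smooth. Also $\psi_0=|q|^{-1/2}\phi_0$.

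For small $a\in\C$, the pair $Q=a\psi_{|a|^p}$, $E=-\frac12\kappa(|a|^p)^2$ solves \eqref{elliptic}. The map $a\mapsto z=a\langle\phi_0,\psi_{|a|^p}\rangle$ is a smooth diffeomorphism near $0$ that commutes with rotations and conjugation. Taking $z$ as the parameter, we have $Q=z\psi_\rho/\langle\phi_0,\psi_\rho\rangle$ with $\rho\sim|z|^p$, and all the claims follow.
\end{proof}

This is the same parametrization as in \cite{MMS}, where $Q[z]$ is singled out by the conditions $\langle\phi_0,Q\rangle=z$, $\|Q-z\phi_0\|_{H^1}\leq|z|^2$, and $|E+\frac12q^2|\leq|z|$.

For $\alpha\in\C$, write $DQ\,\alpha=D_1Q\Re\alpha+D_2Q\Im\alpha$. For small $z$, the proposition gives
\begin{equation}\label{Qbounds}
\|Q[z]\|_{H^{1,4}}+\|D_jQ[z]-i^{j-1}\phi_0\|_{H^{1,4}}\lesssim|z|,\qquad\|D_jD_kQ[z]\|_{H^{1,4}}\lesssim1.
\end{equation}
Differentiating the rotation symmetry at $\theta=0$ gives
\begin{equation}\label{gauge}
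DQ[z]\,(iz)=iQ[z].
\end{equation}

\subsection{Global well-posedness}
The next result is standard (cf.\ \cite{FOO}); we recall the argument.

\begin{proposition}\label{P:GWP}
If $\delta=\|u_0\|_{H^1}$ is small, then \eqref{nls} has a unique solution $u\in C(\R;H^1)$. It belongs to $C^1(\R;H^{-1})$ and satisfies $\|u\|_{L_t^\infty H_x^1}\lesssim\delta$.
\end{proposition}

\begin{proof}
The polynomial $F$ is Lipschitz on bounded subsets of $H^1$. The contraction mapping principle, applied to Duhamel's formula, therefore gives a unique local solution in $C_tH^1\cap C_t^1H^{-1}$, which continues while its $H^1$ norm stays bounded. The function $e^{itH}u$ is $C^1$ with values in $H^1$, with derivative $-ie^{itH}F(u)$. Hence $\partial_t\|u\|_{L^2}^2=2\Im\langle u,F(u)\rangle=0$ and
\[
\partial_t\langle u,Hu\rangle=2\Im\langle Hu,F(u)\rangle=-2\Re\langle\partial_tu,F(u)\rangle=-\tfrac{2\mu}{p+2}\,\partial_t\|u\|_{L^{p+2}}^{p+2}.
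\]
With \eqref{form}, these conservation laws give $\|u(t)\|_{H^1}^2\lesssim\delta^2+\|u(t)\|_{H^1}^{p+2}$. By continuity, $\|u(t)\|_{H^1}\lesssim\delta$ throughout the lifespan, so $u$ is global.
\end{proof}

\section{Setting up the problem}\label{S:setup}

From now on $\delta$ is small and $u$ is the solution from Proposition~\ref{P:GWP}. We decompose it as in \cite{GNT,MMS}.

\begin{lemma}\label{L:decomp}
There is $z\in C^1(\R;\C)$ such that $v=u-Q[z]$ satisfies \eqref{orth} and
\begin{equation}\label{small}
|z(t)|+\|v(t)\|_{H^1}\lesssim\delta\qtq{for all}t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
The map $(z,f)\mapsto\bigl(\Im\langle f-Q[z],D_jQ[z]\rangle\bigr)_{j=1,2}$ is smooth near the origin of $\C\times H^{-1}$ and vanishes at the origin. Its derivative in $z$ there is $\alpha\mapsto(\Im\alpha,-\Re\alpha)$, which is invertible. By the implicit function theorem, its zeros near the origin form the graph of a smooth function $z=\zeta(f)$, with $|\zeta(f)|\lesssim\|f\|_{H^{-1}}$. Take $z(t)=\zeta(u(t))$, and use Proposition~\ref{P:GWP} and \eqref{Qbounds}.
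\end{proof}

We abbreviate $Q=Q[z(t)]$ and $E=E[z(t)]$, and set
\[
\gamma=\dot z+iEz.
\]
By \eqref{gauge}, $i\partial_tQ=EQ+iDQ\,\gamma$. Subtracting this from \eqref{nls} and using \eqref{elliptic}, we obtain
\begin{equation}\label{PDE}
\begin{aligned}
i\partial_tv&=Hv+F(v)+\N,\\
\N&=F(Q+v)-F(Q)-F(v)-iDQ\,\gamma.
\end{aligned}
\end{equation}

To find the equation for $\gamma$, let $F'(Q)v=\mu|Q|^pv+\mu p|Q|^{p-2}Q\Re(\bar Qv)$ be the real derivative of $F$, and put
\[
L=H-E+F'(Q),\qquad R=F(Q+v)-F(Q)-F'(Q)v.
\]
Then $i\partial_tv=Lv+Ev+R-iDQ\,\gamma$. We differentiate \eqref{orth} in time, using $\Im\langle f,g\rangle=\Re\langle if,g\rangle$ and $\dot z=\gamma-iEz$:
\begin{equation}\label{diff}
0=\Re\langle Lv+Ev+R-iDQ\,\gamma,D_jQ\rangle+\Im\langle v,(D_jDQ)(\gamma-iEz)\rangle.
\end{equation}
Two cancellations occur. First, $L$ is symmetric for $\Re\langle\cdot,\cdot\rangle$, and differentiating \eqref{elliptic} gives $LD_jQ=(D_jE)Q$. By \eqref{gauge} and \eqref{orth},
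\[
\Re\langle Lv,D_jQ\rangle=(D_jE)\Im\langle v,iQ\rangle=0.
\]
Second, differentiating \eqref{gauge} gives $(D_jDQ)(iz)=iD_jQ-DQ\,(i^j)$. By \eqref{orth},
\[
\Im\langle v,(D_jDQ)(iz)\rangle=\Re\langle v,D_jQ\rangle,
\]
so the two terms in \eqref{diff} with an explicit factor $E$ cancel. What remains is
\begin{equation}\label{ODE}
\Im\langle DQ\,\gamma,D_jQ\rangle-\Im\langle v,(D_jDQ)\gamma\rangle=\Re\langle R,D_jQ\rangle,\qquad j=1,2.
\end{equation}

\section{Proof of the main result}\label{S:proof}

We measure the local size of $v$, and its component along $\phi_0$, by
\[
\ell(t)=\|v(t)\|_{H^{1,-2}}\qtq{and}b(t)=\langle\phi_0,v(t)\rangle.
\]
Note that $\ell\lesssim\delta$ by \eqref{small}.

\subsection{Estimates for the ODE}

\begin{lemma}\label{L:ODE}
At every time, $|\gamma|\lesssim\delta^{p-1}\ell^2$.
\end{lemma}

\begin{proof}
By \eqref{Qbounds} and \eqref{small}, the left-hand sides of \eqref{ODE} form the vector $(-\Im\gamma,\Re\gamma)+\mathcal O(\delta|\gamma|)$. Taylor's theorem gives the pointwise bound $|R|\lesssim\delta^{p-1}|v|^2$. Hence
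\[
|\gamma|\lesssim\delta^{p-1}\|\jx^{-2}v\|_{L^2}^2\max_j\|\jx^4D_jQ\|_{L^\infty}\lesssim\delta^{p-1}\ell^2.\qedhere
\]
\end{proof}

\subsection{Estimates for the PDE}

\begin{lemma}\label{L:PDE}
At every time,
\[
\|F(v)\|_{H^1}\lesssim\delta\|v\|_{L^\infty}^4,\qquad\|\N\|_{H^{1,2}}\lesssim\delta\ell,\qquad|b|\lesssim\delta\ell.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|F(v)\|_{H^1}\lesssim\|v\|_{L^\infty}^p\|v\|_{H^1}$, \eqref{small}, and $p\geq4$.

Up to complex conjugates, each monomial of $F(Q+v)-F(Q)-F(v)$ has one factor $Q$, one factor $v$, and $p-1$ further factors that are $\mathcal O(\delta)$ in $H^1$. By \eqref{algebra}, \eqref{Qbounds}, and Lemma~\ref{L:ODE},
\[
\|\N\|_{H^{1,2}}\lesssim\delta^{p-1}\|Q\|_{H^{1,4}}\|v\|_{H^{1,-2}}+|\gamma|\lesssim\delta^p\ell.
\]

Lastly, \eqref{orth} and \eqref{Qbounds} give
\[
|b|\leq\sum_{j=1}^2|\Im\langle v,i^{j-1}\phi_0\rangle|=\sum_{j=1}^2|\Im\langle v,i^{j-1}\phi_0-D_jQ\rangle|\lesssim\delta\ell.\qedhere
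\]
\end{proof}

\subsection{Completing the proof}
Global existence, \eqref{orth}, and the bound on $\|z\|_{L_t^\infty}$ are contained in Proposition~\ref{P:GWP} and Lemma~\ref{L:decomp}. Three assertions remain.

\smallskip
\emph{Space-time bounds.} With norms over $[0,T]$, let
\[
M(T)=\|v\|_{L_t^4L_x^\infty}+\|\ell\|_{L_t^2}.
\]
Since $v\in C(\R;H^1)$, the function $M$ is finite and continuous, and $M(0)=0$. Integrating first in time, we see that
\[
\|\ell\|_{L_t^2}^2\lesssim\|v\|_X^2\int_\R\bigl(\jx^{-2}+\jx^{-4}\bigr)\,dx,
\]
so $M\lesssim\|v\|_X$. Now write $v=P_cv+b\phi_0$. By \eqref{PDE}, Proposition~\ref{P:linear} applies to $P_cv$ with $G_1=F(v)$ and $G_2=\N$. Also $\|b\phi_0\|_X\lesssim\|b\|_{L_t^2\cap L_t^\infty}$, because $\phi_0$ and $\phi_0'$ lie in $L^2\cap L^\infty$. Lemma~\ref{L:PDE} therefore gives
\begin{equation}\label{boot}
\begin{aligned}
M\lesssim\|v\|_X&\lesssim\|v(0)\|_{H^1}+\|F(v)\|_{L_t^1H_x^1}+\|\N\|_{L_t^2H_x^{1,2}}+\|b\|_{L_t^2\cap L_t^\infty}\\
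&\lesssim\delta(1+M+M^4).
\end{aligned}
\end{equation}
For small $\delta$ this rules out $M(T)=1$. By continuity $M(T)<1$ for all $T$, and then \eqref{boot} yields $M\lesssim\|v\|_X\lesssim\delta$ uniformly in $T$. This proves \eqref{bounds} for $t\geq0$. For negative times, apply the result to the solution $\bar u(-t)$, whose decomposition is $Q[\bar z(-t)]+\bar v(-t)$.

\smallskip
\emph{Scattering.} We now know that $F(v)\in L_t^1H_x^1$ and $\N\in L_t^2H_x^{1,2}$ on $[0,\infty)$. Apply Proposition~\ref{P:linear} with zero data and with the forcing restricted to $[t_1,t_2]$. Since $e^{itH}$ is uniformly bounded on $H^1$, we get
\[
\|e^{it_2H}P_cv(t_2)-e^{it_1H}P_cv(t_1)\|_{H^1}\lesssim\|F(v)\|_{L^1([t_1,t_2];H^1)}+\|\N\|_{L^2([t_1,t_2];H^{1,2})},
\]
which tends to zero as $t_1,t_2\to\infty$. Thus $e^{itH}P_cv(t)$ has a limit $v_+\in P_cH^1$, and $\|P_cv(t)-e^{-itH}v_+\|_{H^1}\to0$.

The function $b$ belongs to $L^2(0,\infty)$. It is also Lipschitz, because \eqref{PDE}, \eqref{small}, and Lemma~\ref{L:PDE} bound $\partial_tv$ in $H^{-1}$. Hence $b(t)\to0$, and so $\|v(t)-e^{-itH}v_+\|_{H^1}\to0$. The state $v_+$ is unique because $e^{-itH}$ is unitary on $L^2$.

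\smallskip
\emph{Asymptotics of $z$.} The derivative of $z(t)\exp\{i\int_0^tE[z(s)]\,ds\}$ has modulus $|\gamma(t)|$, and Lemma~\ref{L:ODE} gives
\[
\int_0^\infty|\gamma|\,dt\lesssim\delta^{p-1}\int_0^\infty\ell^2\,dt\lesssim\delta^{p+1}.
\]
Therefore $z_+$ exists and $|z_+-z(0)|\lesssim\delta^{p+1}$. Theorem~\ref{T} is proved.\qed

\end{document}
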